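# Transport at strong potential in interacting quasiperiodic and random chains: a power-law separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare infinite-temperature transport in interacting fermion chains with quasiperiodic and random potentials of the same strength $\lambda$ and the same one-site distribution. All results are proved in the thermodynamic limit, with no assumption on level statistics. For large $\lambda$ and $\lambda^{-k}\ll\omega\ll\lambda^{1-k}$, the frequency-averaged optical conductivity of the quasiperiodic chain is asymptotic to $A_k\lambda^{-2k-1}$. The random chain exceeds this staircase by a factor of at least order $(\omega\lambda^k)^{3/2}$. We prove this for every $k$ when the cosine potential carries a generic, arbitrarily small second harmonic, and for $k=1,2$ in the pure Aubry-André model. For the pure model and its random-phase counterpart we also obtain the exact leading DC conductivity and return probability on all polynomial time scales. At fixed large $\lambda$, we show that the conductivity exponent of the random chain is at most $2+O(1/\ln\lambda)$.

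## I. Introduction

A strong static potential localizes a quantum particle whether it is random [1] or quasiperiodic [2]. In both cases localization has been argued to survive interactions, as many-body localization (MBL) [3,4]. The two potentials differ in the local environments they allow. A random chain contains arbitrarily long runs of nearly degenerate sites, and a quasiperiodic chain does not.

Setiawan, Deng, and Pixley [5] looked for this difference in transport. They diagonalized chains of up to 16 sites for the interacting Aubry-André (AA) model and for the random-phase model of Ref. [6]. At strong potential the AA chain was the better insulator. It had a smaller DC conductivity, a larger return probability, and a larger exponent $\alpha$ in $\sigma(\omega)\sim\omega^\alpha$. They attributed this to the absence of rare regions. Later work found long-range and mirror resonances in quasiperiodic chains [7,8], so it is not evident that the ordering persists in large systems.

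Rigorous work has concentrated on showing that transport is slow. MBL is proved in random chains under a level-statistics assumption or with heavy-tailed weak bonds [9,10]. Normal heat conduction is excluded unconditionally at strong disorder [11], and the quasiperiodic ground state is localized [12]. Slowness beyond all orders of perturbation theory was established in Ref. [13], and by McDonough, Lemm, and Lucas for both random and incommensurate potentials [14]. These are upper bounds, and they cannot rank the two models.

The physical picture behind our results is Mott's counting of resonant pairs [15], whose upper bound was proved for noninteracting particles in Ref. [16]. Gopalakrishnan *et al.* extended the counting heuristically to MBL and saw shoulders in $\sigma(\omega)$ from short hops [17]. Gopalakrishnan argued that the noninteracting AA conductivity has spikes in place of a Mott law [18]. Doggen and Mirlin stressed the role of the nearest-neighbor detuning distribution [19].

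Here we prove exact asymptotics and two-sided bounds for the interacting infinite chains. To our knowledge they give the first proof that the quasiperiodic chain is the better insulator. The comparison is made as $\lambda\to\infty$, at frequencies that are powers of $1/\lambda$. It does not establish an MBL phase or address the transition.

Section II defines the models, and Sec. III states the results. Section IV reduces the infinite chain to finite ones. Sections V and VI treat the quasiperiodic and random potentials, and Sec. VII concludes. The remaining proofs are in the appendices.

## II. Models

With unit hopping and a fixed real interaction $U$, the Hamiltonian is
$$
H=\lambda D+K,\qquad D=\sum_j v_jn_j,\qquad K=\sum_j(T_j+Un_jn_{j+1}),
$$
where $T_j=c_{j+1}^\dagger c_j+\mathrm{H.c.}$ We write $g=1/\lambda$ and $V_j=\lambda v_j$. The potential is built from
$$
v(\phi)=\cos\phi+a\cos(2\phi+\pi/4),\qquad |a|<1/4 .
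$$
The quasiperiodic (QP) model has $v_j=v(\phi+\theta j)$ with $\theta=2\pi b$. The random (R) model has $v_j=v(\phi_j)$ with independent $\phi_j$. All phases are uniform, and $\mathbb E$ averages over them.

We assume throughout that $\zeta=e^{i\theta}$ is transcendental. This excludes only countably many $b$. By the Gelfond-Schneider theorem it holds for every algebraic irrational $b$. The models of Ref. [5] are the case $a=0$, $U=1/2$, $b=2/(1+\sqrt5)$.

The critical points of $v$ are nondegenerate, since $v'=v''=0$ would force $16a^2\ge1$. Let $d(y)$ be the distance from $y$ to the critical values, and let $y_*=\max v$. The density $\rho$ of $v_j$ then satisfies
$$
\rho(y)\le C\,d(y)^{-1/2},\qquad \rho(y)\ge c\,(y_*-y)^{-1/2}\ \text{ just below } y_*, \tag{1}
$$
and $\rho\ge c$ on $[-3/4,3/4]$. Constants $c,C>0$ never depend on $\lambda$ or $\omega$.

We use open chains in the Jordan-Wigner spin representation, so operators with disjoint supports commute. Let $\langle\cdot\rangle$ be the normalized trace over all states, $\|Y\|_2^2=\langle Y^\dagger Y\rangle$, and $\mathcal L=[H,\cdot\,]$. The current is
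$$
J=i[H,X]=\sum_jJ_j,\qquad X=\sum_jjn_j,\qquad J_j=i(c_j^\dagger c_{j+1}-\mathrm{H.c.}).
$$
On $L$ sites, the Kubo measure and its Fourier transform are
$$
\mu_L=\mathbb E\,2^{-L}\sum_{p,q}|J_{pq}|^2\delta_{E_p-E_q},\qquad G_L(\tau)=\mathbb E\langle J(\tau)J\rangle .
$$

The Lieb-Robinson bound limits commutators at distance $d$ by $Ce^{C|\tau|-d}$, with constants independent of the on-site terms [20]. Up to summable tails, only bonds within $O(1+|\tau|)$ of each other are correlated, and only bonds that close to an end feel it. Hence $G=\lim G_L/L$ exists and
$$
|G_L(\tau)/L-G(\tau)|\le C(1+|\tau|)^2/L. \tag{2}
$$
Let $\mu$ be the measure with Fourier transform $G$. The conductivity, multiplied by temperature as in Ref. [5], is $\sigma(\Omega)\,d\Omega=\pi\mu(d\Omega)$. We study its frequency average, its broadened DC value, and the time-averaged return probability:
$$
\bar\sigma(\omega)=\frac{\pi\mu([-\omega,\omega])}{2\omega},\qquad
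\sigma_{\rm DC}(\eta)=\int\frac{\eta\,\mu(d\Omega)}{\eta^2+\Omega^2},
$$
$$
R(\eta)=\eta\int_0^\infty e^{-\eta\tau}\,\mathbb E\langle n_0(\tau)n_0\rangle\,d\tau .
$$

## III. Transport properties at strong potential

### A. Dynamical conductivity

**Theorem 1.** *Fix an integer $k\ge1$. Let $\lambda\to\infty$ with $\omega\lambda^k\to\infty$ and $\omega\lambda^{k-1}\to0$.*

*(a) For every $a$ outside a countable set that depends only on $b$,*
$$
\bar\sigma_{\rm QP}(\omega)=(A_k+o(1))\,\lambda^{-2k-1},\qquad 0<A_k<\infty. \tag{3}
$$

*(b) For $a=0$, Eq. (3) holds for $k=1$, with*
$$
A_1=\frac1{4\sin^4(\pi b)\,|\sin2\pi b|}.
$$
*It also holds for $k=2$ whenever $U$ is algebraic.*

*(c) For every $|a|<1/4$,*
$$
c\,\omega^{3/2}\lambda^{-1-k/2}\le\bar\sigma_{\rm R}(\omega)\le C\,\omega^2\lambda^{-1}\ln\lambda. \tag{4}
$$

Wherever Eq. (3) holds, it follows that
$$
\bar\sigma_{\rm R}(\omega)/\bar\sigma_{\rm QP}(\omega)\ge c\,(\omega\lambda^k)^{3/2}\to\infty .
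$$
At $\omega=\lambda^{-s}$ with noninteger $s>0$, the ratio is at least $c\lambda^{3(\lceil s\rceil-s)/2}$. In cases (a) and (c), the effective exponent $\ln\bar\sigma/\ln\omega$ tends to the Mott value 2 when $\lambda\to\infty$ and then $s\to\infty$. The two models thus share an overall exponent while differing by a power of $\lambda$ inside each window.

For the random chain, a lower bound of Mott type also holds at fixed $\lambda$ as $\omega\to0$.

**Theorem 2.** *For every sufficiently large $\lambda$,*
$$
\limsup_{\omega\to0}\frac{\ln\bar\sigma_{\rm R}(\omega)}{\ln\omega}\le2+\frac C{\ln\lambda}.
$$

### B. DC conductivity and return probability

**Theorem 3.** *Let $a=0$ and fix any $s>0$. If $\lambda\to\infty$ and $\eta\to0$ with $\eta\ge\lambda^{-s}$, then*
$$
\sigma_{\rm DC}(\eta)=\eta\chi\,(1+o(1)),\qquad \tfrac12-R(\eta)=2\chi\,(1+o(1)),
$$
*where*
$$
\chi_{\rm AA}=\frac1{8\lambda|\sin\pi b|},\qquad \chi_{\rm R}=\frac{\ln\lambda}{4\pi\lambda}.
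$$

Both the DC conductivity and the loss of memory are therefore larger in the random chain, by the factor $(2/\pi)|\sin\pi b|\ln\lambda$.

## IV. Reduction to finite chains

### A. Local perturbation theory

We use the standard local Schrieffer-Wolff recursion [13,14,21]. On a fixed interval, let $gH=D_0+\sum_{m\ge1}g^mY_m$. Here $D_0$ and the $Y_m$ are sums of diagonal one-site terms, except that $Y_1$ also contains $K$.

Put $S=\sum_{m=1}^Ng^mS_m$. The coefficient of $g^m$ in $e^SgHe^{-S}$ is $[S_m,D_0]+B_m$, where $B_m$ involves only $S_1,\dots,S_{m-1}$. For occupation configurations $s,s'$, choose
$$
(S_m)_{ss'}=\frac{(B_m)_{ss'}}{D_0(s)-D_0(s')},
$$
and zero when the denominator vanishes. Then $S$ is real antisymmetric and
$$
e^SgHe^{-S}=D_0+\sum_{m=1}^Ng^mZ_m+O(g^{N+1}),\qquad [Z_m,D_0]=0. \tag{5}
$$

The denominator depends only on the sites where $s$ and $s'$ differ, so the division does not enlarge supports. By induction, each term of $S_m$ or $Z_m$ is built on an interval of at most $m$ bonds. Likewise, the coefficient of $g^m$ in $e^SOe^{-S}$ is supported within distance $m$ of $O$.

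Suppose all nonzero denominators are at least $\delta\in[g,1]$ in modulus. The same induction gives $\|S_m\|\le C\delta^{-m}$, and the remainders are $O((g/\delta)^{N+1})$.

### B. Walls

Call an interval $W$ an *$\epsilon$-wall* if, in every chain containing it,
$$
\|[O(\tau),O']\|\le\epsilon(1+|\tau|)\|O\|\|O'\|
$$
for all $O,O'$ on opposite sides of $W$. For $O$ of norm one on one side, this has two consequences.

- **(W1)** Cutting a bond on the other side changes $O(\tau)$ by $O(\epsilon(1+|\tau|)^2)$. This is Duhamel's formula.
- **(W2)** $O(\tau)$ is within $\epsilon(1+|\tau|)$ of an operator acting trivially on the other side. To see this, average over the unitaries acting there.

**Lemma 1.** *If $|W|=3N+2$ and the $2^{|W|}$ eigenvalues of $\sum_{j\in W}v_jn_j$ are separated by $\lambda^{-1/2}$, then $W$ is an $\epsilon$-wall with $\epsilon=C_N\lambda^{(1-N)/2}$.*

*Proof.* Conjugate the whole chain by the rotation (5) built on $W$. Up to $O(\epsilon)$, the terms inside $W$ become diagonal terms spanning at most $N$ bonds. Each boundary bond spreads by at most $N$ sites.

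Let $H_1$ collect the terms touching the left exterior or the first $N+1$ sites of $W$, and let $H_2$ be the rest. A term of $H_1$ and a term of $H_2$ either have disjoint supports or are both diagonal, so $[H_1,H_2]=0$. An operator left of $W$ therefore evolves under $H_1$ alone and commutes with every operator right of $W$. Neither operator is changed by $e^S$. The discarded terms contribute $O(\epsilon|\tau|)$. ∎

Walls are abundant. For every $M$, a long enough fixed interval contains three nonadjacent $\lambda^{-M}$-walls with probability at least $1-\lambda^{-M}$, once $\lambda$ is large.

In the random model, a given $W$ violates the separation condition with probability $O(\lambda^{-1/4})$, by Eq. (1). Disjoint intervals do so independently, which gives the claim.

In the QP model, the eigenvalue differences of $D$ are
$$
u_P(\phi)=\sum_jP_j\,v(\phi+\theta j),\qquad P_j\in\{0,\pm1\},\quad P\ne0 .
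$$
Their first harmonic is proportional to $P(\zeta)=\sum_jP_j\zeta^j\neq0$. For $P$ supported in a given $W$, their zeros thus form a finite set $\mathcal Z$. Finitely many translates of $W$ correspond to phases separated by a fixed positive distance. At most $|\mathcal Z|$ of these phases lie in a small fixed neighborhood of $\mathcal Z$, and the other translates are walls.

**Lemma 2.** *For every $M$ and every sufficiently large fixed $\ell$,*
$$
G(\tau)=G_{\ell+1}(\tau)-G_\ell(\tau)+O\big(\lambda^{-M}(1+|\tau|)^2\big).
$$
*With the same error, $\mathbb E\langle n_0(\tau)n_0\rangle$ equals its value on $[-\ell,\ell]$.*

*Proof.* Take $L=\lceil\lambda^M\rceil$ and $\ell\le m\le L$. By stationarity, $(G_{m+1}-G_m)-(G_{\ell+1}-G_\ell)$ is the mean of a double difference of $\sum_{i,j}\langle J_i(\tau)J_j\rangle$. The left end of the chain is $1-m$ or $1-\ell$, and the right end is $1$ or $0$.

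Except with probability $\lambda^{-3M}$, the interval $[2-\ell,-1]$ contains three nonadjacent $\lambda^{-3M}$-walls. Each pair of bonds then falls into one of three cases.

- If both are left of the third wall, their term is insensitive to the right end, by (W1).
- If both are right of the first wall, their term is insensitive to the left end.
- Otherwise the middle wall separates them. Their term is negligible by (W2), because $J_j$ is traceless.

The double difference is therefore $O(L^2\lambda^{-3M}(1+|\tau|)^2)$, including the exceptional event. Sum over $m$, divide by $L$, and use Eq. (2). The second claim follows from (W1) with a wall on each side of the origin. ∎

Let $f$ be smooth with compact support and let $\omega\le1$. By Fourier transformation, Lemma 2 gives
$$
\int f(\Omega/\omega)\,d\mu=\int f(\Omega/\omega)\,d(\mu_{\ell+1}-\mu_\ell)+O(\lambda^{-M}\omega^{-2}). \tag{6}
$$

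## V. Resonances in the quasiperiodic model

### A. Generic resonances involve two levels

**Lemma 3.** *For $a$ outside a countable set, every $u_P$ has only simple zeros, and $u_P,u_Q$ have no common zero unless $Q=\pm P$.*

*Proof.* Write $u_P=\alpha_P+a\beta_P$, where
$$
\alpha_P=\mathrm{Re}[e^{i\phi}P(\zeta)],\qquad \beta_P=\mathrm{Re}[e^{i\pi/4}e^{2i\phi}P(\zeta^2)].
$$
A common zero of $\alpha_P$ and $\beta_P$ would put both $e^{2i\phi}$ and $ie^{4i\phi}$ in $\mathbb Q(\zeta)$. This is impossible, because a purely transcendental extension of $\mathbb Q$ does not contain $i$. So for given $P$ and $\phi$, at most one $a$ makes $u_P(\phi)=0$.

A double zero of $u_P$ requires $\alpha_P\beta_P'-\alpha_P'\beta_P=0$. A common zero of $u_P$ and $u_Q$ requires $\alpha_P\beta_Q-\alpha_Q\beta_P=0$. The coefficients of $e^{3i\phi}$ in these expressions are nonzero multiples of
$$
P(\zeta)P(\zeta^2)\qquad\text{and}\qquad P(\zeta)Q(\zeta^2)-Q(\zeta)P(\zeta^2).
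$$
The first is nonzero. The second vanishes only if the rational function $P/Q$ is unchanged by $\zeta\to\zeta^2$. That substitution doubles its degree, so $P/Q$ would be constant.

Each condition thus allows finitely many $\phi$, and hence finitely many $a$. There are countably many $P$ and $Q$. ∎

### B. Proof of Theorem 1(a)

We show that, for fixed $\ell$ and even real smooth $f$ of compact support,
$$
\int f(\Omega/\omega)^2d\mu_\ell=\Big(\frac{A_{k,\ell}}\pi+o(1)\Big)\,\omega g^{2k+1}\!\int f^2,\qquad A_{k,\ell}\ge c_k(\ell-k-1), \tag{7}
$$
where $c_k>0$ is independent of $\ell$.

This suffices. By Eq. (6), the same asymptotics holds for $\mu$ with $A_k=A_{k,\ell+1}-A_{k,\ell}$, for every large $\ell$. The difference is therefore independent of $\ell$, and $A_k\ge c_k$. Approximating the indicator of $[-1,1]$ from above and below by $f^2$ gives Eq. (3).

Since the zeros are simple, all gaps of $H$ exceed 1 unless $\phi=\phi_0+gx$, where $\phi_0$ is a zero of some $u_P$ and $|x|\le x_0$. Here $x_0$ is a large constant. Apply Eq. (5) with $D_0=D(\phi_0)$, taking $N$ so large that the remainder is negligible in Eq. (7).

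Call a *block* a set of configurations with equal particle number and equal $D_0$. Transitions between blocks have frequency of order $\lambda$ or carry no current. On a block, the Hamiltonian is a constant plus $h=\sum_mg^{m-1}Z_m$, and $X$ becomes a matrix $\tilde X$. Both are real symmetric polynomials in $(x,g)$, with
$$
h(x,0)=xD'(\phi_0)+K,\qquad \tilde X(x,0)=X,
$$
restricted to the block. Let $|\cdot|$ be the Hilbert-Schmidt norm, and now let $\mathcal L=[h,\cdot\,]$. Up to a negligible error, the left side of Eq. (7) is
$$
\frac{g}{2\pi\,2^\ell}\sum_{\phi_0}\sum_{\rm blocks}\int_{-x_0}^{x_0}\big|f(\mathcal L/\omega)\,\mathcal L\tilde X\big|^2dx. \tag{8}
$$

By Lemma 3, a block contains at most two configurations, because $s+P$ and $s-P$ cannot both be configurations. On a block $\{s,s+P\}$, up to multiples of the identity,
$$
h=\tfrac12\Delta\,\tau^z+w\,\tau^x,\qquad \tilde X=\tfrac12d\,\tau^z+y\,\tau^x,
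$$
where $\tau^x,\tau^z$ are Pauli matrices. At $g=0$ we have $y=0$ and $d=d_P:=\sum_jjP_j$. Also at $g=0$, $w$ is independent of $x$ and $\Delta$ is linear in $x$ with slope $u_P'(\phi_0)\neq0$. The integrand of Eq. (8) is exactly
$$
2(wd-\Delta y)^2\,f\big(\sqrt{\Delta^2+4w^2}/\omega\big)^2 .
$$

Let $x(g)$ be the analytic solution of $\Delta=0$. Then $w(x(g),g)=w_*g^m(1+O(g))$ with $w_*\ne0$ and an integer $m\ge0$. If this function vanishes identically, set $m=\infty$. On the support of the integrand $|x-x(g)|\le C\omega$, so
$$
w=w(x(g),g)+O(g\omega),\qquad \Delta y=O(g\omega),\qquad g\omega=o(g^k).
$$

If $m<k$, then $|w|\gg\omega$ and the block contributes nothing. If $m>k$, its integral is $o(\omega g^{2k})$. If $m=k$, then $w/\omega\to0$ and we change variables from $x$ to $\Delta/\omega$. This gives Eq. (7) with
$$
A_{k,\ell}=2^{-\ell}\sum_{\phi_0}\ \sum_{\text{blocks with }m=k}\frac{d_P^2\,w_*^2}{|u_P'(\phi_0)|}. \tag{9}
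$$

For the lower bound, let $P$ move one particle from $j$ to $j+k+1$ across $k$ empty sites. The function $u_P$ has mean zero, so it has a zero $\phi_0$. By locality, the amplitude starts at order $g^k$, and its coefficient is that of one particle on these $k+2$ sites alone. It is the usual product [see Eq. (13)],
$$
|w_*|=\prod_{i=1}^k|v_j-v_{j+i}|^{-1}, \tag{10}
$$
which is finite by Lemma 3. There are $2^{\ell-k-2}$ such blocks for each of the $\ell-k-1$ positions $j$, and their weight does not depend on $j$. This completes Eq. (7). ∎

Lemma 3 fails for the pure cosine. That case is treated in Appendix A.

## VI. Rare regions in the random model

### A. Upper bound

On a chain of fixed length $\ell$, let $Y=\sum_jy_jn_j$ and
$$
\nu^Y=\mathbb E\,2^{-\ell}\sum_{E_p\ne E_q}|Y_{pq}|^2\delta_{E_p-E_q}.
$$

**Lemma 4.** *In the random model, $\nu^Y([-\omega,\omega])\le C\omega g\ln(\lambda/\omega)$ for $0<\omega\le1$ and $\lambda\ge2$.*

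*Proof.* Vary $V_j$ alone. The sum $F_m$ of the $m$ lowest eigenvalues is concave in $V_j$, with slope in $[0,m]$. Wherever $E_m<E_{m+1}$,
$$
-F_m''=2\sum_{p\le m<q}\frac{|(n_j)_{pq}|^2}{E_q-E_p}.
$$
The integral of this expression over $V_j$ is at most $m$. Every pair with $E_p<E_q$ occurs for some such $m$. Hence
$$
\int I_j\,dV_j\le C\omega,\qquad I_j:=2^{-\ell}\sum_{0<|E_p-E_q|\le\omega}|(n_j)_{pq}|^2\le1. \tag{11}
$$

Particle number is conserved, so $Y_{pq}=\sum_{j\ne i}(y_j-y_i)(n_j)_{pq}$ for any $i$ when $E_p\neq E_q$. Choose the $i$ that minimizes $d_i:=d(v_i)$. It remains to bound $\mathbb E[I_j\mathbf 1(d_j\ge d_i)]$ for $j\ne i$.

Put $\delta=g\omega$. The event $d_i\le d_j<\delta$ has probability $O(\delta)$, by Eq. (1). On the remaining event, the density of $V_j$ is at most $Cg\max(d_i,\delta)^{-1/2}$. Equation (11) bounds its contribution by
$$
Cg\omega\,\mathbb E\max(d_i,\delta)^{-1/2}\le Cg\omega\ln(1/\delta).\qquad∎
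$$

Since $\mu_\ell=\Omega^2\nu^X$ is nonnegative, Lemma 4 and Eq. (6) give the upper bound in Eq. (4).

### B. A shielded resonant pair

For the lower bound we place a single particle in an empty region protected by walls.

**Lemma 5.** *Let $B_0\subset B$ be intervals and $\omega\le1$. Let $\mathcal E$ be an event, determined by the potential in $B$, on which the following hold.*

1. *There are two $\epsilon$-walls on each side of $B_0$, separated by at least one site from each other, from $B_0$, and from the exterior of $B$.*
2. *$H_B$ has normalized one-particle eigenvectors $\psi_\pm$ with norm at most $\epsilon$ outside $B_0$, splitting $\Omega\in[\Omega_0,\omega/2]$, and $|\langle\psi_+|X|\psi_-\rangle|\ge1/2$.*

*If $L\ge|B|$ and $CL\epsilon\le\omega^2\Omega_0$, then*
$$
\mu([-\omega,\omega])\ge c\,\frac{2^{-|B|}}{|B|}\,\Omega_0^2\,\mathbb P(\mathcal E)-\frac C{L\omega^2}, \tag{12}
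$$
*with constants independent of $B$.*

*Proof.* Embed $B$ in a chain of $L$ sites. Put $\Phi(Y)=\langle\psi_+|Y^B|\psi_-\rangle$, where $Y^B$ is the normalized partial trace over the exterior of $B$. If $Y$ acts trivially on $B_0$, orthogonality of $\psi_\pm$ gives $|\Phi(Y)|\le C\epsilon\|Y\|$.

For a bond between the outer walls, (W1) lets us evolve $J_j$ with $H_B$. Any other bond is separated from $B_0$ by an inner wall. By (W2), its contribution to $\Phi$ is negligible in the long chain and in $B$ alike. Therefore
$$
\Phi(J(\tau))=e^{i\Omega\tau}\langle\psi_+|J_B|\psi_-\rangle+O\big(L\epsilon(1+|\tau|)^2\big).
$$
The matrix element has modulus at least $\Omega_0/2$, because $J_B=i[H_B,X]$.

Take a smooth $0\le f\le1$, supported in $[-1,1]$ and equal to 1 on $[-1/2,1/2]$. For $Y=f(\mathcal L/\omega)J$ we obtain $|\Phi(Y)|\ge\Omega_0/4$.

The operators $2^{|B|/2}|\psi_+\rangle\langle\psi_-|$ belonging to disjoint translates of $B$ are traceless and orthonormal for $\|\cdot\|_2$. Their inner products with $Y$ are $2^{-|B|/2}\Phi(Y)$. Apply Bessel's inequality to those of $\lfloor L/|B|\rfloor$ disjoint translates on which $\mathcal E$ occurs. Averaging, dividing by $L$, and using Eq. (2) gives Eq. (12). ∎

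We now construct $\psi_\pm$. Put $r=k+1$, and let $\Gamma$ exceed a large absolute constant. Suppose that $|V_j-V_0|\ge\Gamma$ for all $j\in B\setminus\{0,r\}$, and that $|V_j-V_0|\le3\Gamma$ for $0<j<r$.

For $|E-V_0|\le4$, eliminate all sites except $0$ and $r$ from the one-particle eigenvalue equation. This leaves a $2\times2$ matrix $M(E)$ with $\|M'(E)\|\le C\Gamma^{-2}$. Its off-diagonal element is
$$
w(E)=\pm\frac1{\det(H^{(1)}_{[1,k]}-E)},\qquad (4\Gamma)^{-k}\le|w(E)|\le(\Gamma/2)^{-k}, \tag{13}
$$
where $H^{(1)}$ is the one-particle Hamiltonian.

Let $E_*$ solve $M_{00}(E_*)=E_*$, an equation that does not involve $V_r$. Let $V_*$ be the value of $V_r$ for which $M_{rr}(E_*)=E_*$. Both lie within $O(1/\Gamma)$ of $V_0$. Put $w=w(E_*)$ and suppose that
$$
|V_r-V_*|\le|w|/100. \tag{14}
$$

For $|E-E_*|\le2|w|$, the matrix $M(E)$ is then within $|w|/50$ of $E_*+w\tau^x$. By continuity, each of its two eigenvalues equals $E$ somewhere in this interval. This yields eigenvectors $\psi_\pm$ of $H_B$ with $|w|\le\Omega\le3|w|$, whose components on $0,r$ are close to $(1,\pm1)/\sqrt2$.

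A Neumann series shows that each step away from these two sites, onto a site $j$, costs a factor $C/|V_j-V_0|$. In particular,
$$
|\langle\psi_+|X|\psi_-\rangle|\ge0.45\,r-Cr\Gamma^{-2}\ge1/2 .
$$

### C. Lower bound in Theorem 1(c)

Define $\Gamma$ by $6(\Gamma/2)^{-k}=\omega$, so that $1\ll\Gamma\ll\lambda$. Let $\mathcal E$ require Eq. (14) together with
$$
\lambda y_*-V_0\in[\Gamma,2\Gamma],\qquad \lambda y_*-V_j\in[3\Gamma,4\Gamma]\quad(0<j<r).
$$
On the other sites of $B$, require $v_j\le0$ and four walls from Lemma 1.

For any prescribed $\epsilon=\lambda^{-M}$, the intervals $B_0$ and $B$ can have fixed sizes, because the outer sites are detuned by at least $c\lambda$. The conditions on those sites have probability at least $c$. By Eqs. (1) and (13),
$$
\mathbb P(\mathcal E)\ge c\,(\Gamma/\lambda)^{(k+1)/2}\,\Gamma^{-k}(\lambda\Gamma)^{-1/2}\ge c\,\omega^{1/2}\lambda^{-1-k/2}.
$$
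Apply Lemma 5 with $\Omega_0=(4\Gamma)^{-k}=8^{-k}\omega/6$. Choose $L$ to be a large power of $\lambda$, and then choose $M$ larger still. The result is $\mu([-\omega,\omega])\ge c\,\omega^{5/2}\lambda^{-1-k/2}$, which is the lower bound in Eq. (4). ∎

## VII. Discussion and Conclusion

At strong potential, the ordering observed in Ref. [5] holds in the infinite chain, and it has two separate origins.

The difference in optical conductivity is a rare-region effect. A random chain contains runs of $k+2$ nearly degenerate sites, which produce tunneling amplitudes throughout the range from $\lambda^{-k}$ to $\lambda^{1-k}$. In the quasiperiodic chain, the resonance condition fixes the only available phase, and the amplitudes are integer powers of $1/\lambda$.

The difference in DC conductivity and return probability needs no extended rare region. To leading order it comes from single resonant bonds. Their abundance in the random-phase model is logarithmically enhanced by the edge singularities of the one-site distribution.

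Two limitations remain. For the pure cosine we have proved only the first two steps of the staircase, because its mirror points produce nested multilevel resonances whose crossings we cannot control at all orders. We also have no quasiperiodic upper bound as $\omega\to0$ at fixed $\lambda$.

## Appendix A: The pure Aubry-André potential

We prove Theorem 1(b) by establishing Eq. (7) for $k\le2$. The zeros of $u_P=\mathrm{Re}[e^{i\phi}P(\zeta)]$ are simple, so Eq. (8) still applies.

**Structure of the blocks.** If $u_P$ and $u_Q$ share a zero, then $P(\zeta)/Q(\zeta)$ is real. By transcendence, $P(\zeta)Q(1/\zeta)=P(1/\zeta)Q(\zeta)$ as Laurent polynomials. Comparing top degrees shows that the supports of $P$ and $Q$ have the same midpoint.

Call the diameter of the support the *range*. Let $r$ be the smallest range of a number-conserving $P$ with $u_P(\phi_0)=0$. If $r\le2$, this vector is $P_0=\pm(1,-1)$ or $\pm(1,0,-1)$, and all others have range at least $r+2$. A term of $h$ that changes the configuration over range $m$ is $O(g^{m-1})$.

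Define $h_0$ as follows.

- If $r>k$, let $h_0$ be the diagonal part of $h$. Then $h-h_0=O(g^k)$.
- If $r\le k$, let $h_0$ also include the transitions $\pm P_0$. Then $h-h_0=O(g^{r+1})$.

In the second case $h_0$ is a direct sum of $1\times1$ and $2\times2$ matrices. Their off-diagonal element is $1+O(g)$ for $r=1$. For $r=2$ it is $\pm g/(2\sin^2\pi b)+O(g^2)$, for either occupation of the middle site. Each $2\times2$ matrix thus has a gap of at least $cg^{r-1}\gg\omega$.

**Negligible terms.** We have $\tilde X=X+O(g^2)$, because $S_1$ has no elements inside a block. Write $X=X_0+F$, where $X_0$ is diagonal in an eigenbasis of $h_0$ and $F$ is off-diagonal within the $2\times2$ matrices. Let $\mathcal L_0=[h_0,\cdot\,]$.

Each component $F'$ of $F$ satisfies $\mathcal L_0F'=\Omega F'$ with $|\Omega|\ge cg^{r-1}$. The identity $(\mathcal L-\Omega)F'=(\mathcal L-\mathcal L_0)F'$ shows that the projection of $F'$ on $|\mathcal L|\le C\omega$ is $O(g^2)$. Replacing $\tilde X$ by $X_0$ therefore changes the norm in Eq. (8) by $O(\omega g^2)$. The square of this error is $o(\omega g^{2k})$.

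It remains to treat $\mathcal LX_0=[h-h_0,X_0]$. If $r=k$, its squared norm is $O(g^{2k+2})=o(\omega g^{2k})$, since $\omega\gg g^2$.

**Crossings are transversal.** The remaining cases are $r>k$ and $(k,r)=(2,1)$. In both, $h_0$ has eigenvalues $e_p$ and eigenvectors that are analytic up to $g=0$. We claim that, at $g=0$, the differences $e_p-e_q$ have only simple zeros in $x$. For diagonal $h_0$ this follows from $u_P'(\phi_0)\ne0$.

For $r=1$, put $\xi=x\,u_{P_0}'(\phi_0)$. The difference of levels from two distinct summands has the form $\kappa\xi+\Psi(\xi)$. Here $\kappa=P(\zeta)/P_0(\zeta)$ for some $P\ne\pm P_0$, so $\kappa$ is transcendental. The function $\Psi$ is a rational linear combination of $U$, $\xi$, and $\sqrt{(\xi+mU)^2+4}$ with integers $m$. It is an algebraic function with algebraic coefficients.

A multiple zero would satisfy $\Psi=\xi\Psi'$ and $\kappa=-\Psi'$. If the first equation holds identically, $\Psi$ is linear with algebraic slope. Otherwise it makes $\xi$ algebraic. Either way $\kappa$ would be algebraic, a contradiction.

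**Evaluation.** Put $Y=g^{-k}[h-h_0,X_0]$. It is continuous up to $g=0$ and has zero diagonal in the eigenbasis of $h_0$. For $Z=(\mathcal L_0+i\omega)^{-1}Y$, transversality gives $\int|Z|^2dx\le C/\omega$.

Let $f_1(\Omega)=(\Omega+i\omega)f(\Omega/\omega)$. Then
$$
[f(\mathcal L/\omega)-f(\mathcal L_0/\omega)]Y=[f_1(\mathcal L)-f_1(\mathcal L_0)]Z-f(\mathcal L/\omega)(\mathcal L-\mathcal L_0)Z .
$$
Fourier transformation and Duhamel's formula bound the right side by $Cg^k|Z|$. Its square integrates to $O(g^{2k}/\omega)=o(\omega)$.

We may thus replace $\mathcal L$ by $\mathcal L_0$ inside $f$. This gives Eq. (7) with
$$
A_{k,\ell}=2^{-\ell}\sum\frac{|Y_{pq}|^2}{|\partial_x(e_p-e_q)|},
$$
summed over the crossings at $g=0$, $p<q$, in these remaining cases. Hops across $k$ empty sites contribute exactly as in Eqs. (9) and (10), which gives the lower bound in Eq. (7).

For $k=1$, only $P=\pm(1,0,-1)$ contributes. Each position has $2^{\ell-2}$ pairs of configurations and two zeros, with
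$$
d_P^2=4,\qquad w_*^2=\frac1{4\sin^4\pi b},\qquad |u_P'|=2|\sin2\pi b| .
$$
These values give the stated $A_1$. ∎

## Appendix B: The random chain at fixed potential strength

We prove Theorem 2 using the following special case of Theorem 1 of Ref. [11].

*Consider $\sum_{j\in W}\vartheta_j\tau^z_j$, with independent $\vartheta_j$ uniform on $[0,1]$, plus nearest-neighbor terms of norm at most $(\gamma/2)^2$. There are $\gamma_0,c,c'>0$ such that, for $\gamma<\gamma_0$, the following holds with probability at least $e^{-\gamma^{c'}|W|}$. A unitary $\mathcal U$ diagonalizes this Hamiltonian, and every $O$ supported on an interval satisfies $\mathcal U^\dagger O\,\mathcal U=\sum_{m\ge0}O_m$. Here $O_m$ is supported within distance $m$ of that interval, and $\|O_m\|\le\gamma^{cm}\|O\|$.*

For $v_j$ uniform on $[-1/2,0]$, the operator $(4/\lambda)(H_W+\frac\lambda2\sum_jn_j)$ has this form up to a constant, with $\gamma=C\lambda^{-1/2}$. Adding a multiple of the total particle number does not affect the wall property.

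Conjugate each local term of $H_W$, truncate at $m=N$, and take diagonal parts. This approximates $\mathcal U^\dagger H_W\mathcal U$ by diagonal terms spanning at most $2N+1$ bonds, with error $C\lambda|W|\gamma^{cN}$. The two boundary bonds are truncated in the same way, without taking diagonal parts.

The proof of Lemma 1, with $|W|=6N+5$, shows that $W$ is an $\epsilon$-wall with $\epsilon=C\lambda N\gamma^{cN}$. Since $\rho\ge c$ on $[-1/2,0]$, this event has probability at least $e^{-C|W|}$ in our model.

Now use Sec. VI B with $\Gamma=\lambda/10$. Take $v_0\in[0.5,0.6]$, $v_j\in[0.3,0.4]$ for $0<j<r$, $V_r$ as in Eq. (14), and $v_j\in[-1/2,0]$ elsewhere in $B$. Let $k$ be the least integer with $6(\Gamma/2)^{-k}\le\omega$. Set $L=\lceil\omega^{-7}\rceil$ and $\epsilon=\omega^{12}$.

For small $\omega$, the pair, its tails, and the four walls fit in an interval with $|B|\le C\ln(1/\omega)/\ln\lambda$. Moreover,
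$$
\Omega_0=(4\Gamma)^{-k}\ge8^{-k}\omega/(3\Gamma),\qquad \mathbb P(\mathcal E)\ge e^{-C|B|}\,\Omega_0/\lambda .
$$
Lemma 5 gives $\mu([-\omega,\omega])\ge c\lambda^{-3}\omega^{3+C/\ln\lambda}-C\omega^5$. For large $\lambda$ the first term dominates as $\omega\to0$. ∎

## Appendix C: DC conductivity and return probability

We prove Theorem 3. On a fixed chain, let $Y=\sum_jy_jn_j$ and
$$
Q_\eta(Y)=\int\frac{\Omega^2\,d\nu^Y}{\Omega^2+\eta^2}=\mathbb E\Big\|\sum_j(y_{j+1}-y_j)(\mathcal L+i\eta)^{-1}J_j\Big\|_2^2 .
$$
By Lemma 2, $\sigma_{\rm DC}/\eta$ is the increase of $Q_\eta(X)$ when one site is added to a long fixed chain. Similarly, $\frac12-R$ equals $Q_\eta(n_0)$. The errors can be made smaller than any prescribed power of $g$. It suffices to show that
$$
Q_\eta(Y)=\chi\sum_j(y_{j+1}-y_j)^2+o(\chi)\qquad(\lambda\to\infty,\ \eta\to0). \tag{15}
$$

**Fixed $\eta$.** Put $\Delta_j=V_{j+1}-V_j$. Let $\mathcal L_j$ retain the hopping on bond $j$ only, and set $Z_j=(\mathcal L_j+i\eta)^{-1}J_j$. Solving the two-level problem gives
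$$
\|Z_j\|_2^2=\frac12\Big\langle\frac1{(\Delta_j+U(n_{j+2}-n_{j-1}))^2+4+\eta^2}\Big\rangle .
$$
The densities of $\Delta_j$ in the AA and random models are, respectively,
$$
\frac1{\pi\sqrt{4\lambda^2\sin^2\pi b-\Delta^2}}\qquad\text{and}\qquad\frac{\ln(\lambda/|\Delta|)+O(1)}{\pi^2\lambda}.
$$
In both cases, $\mathbb E\|Z_j\|_2^2=2\chi/\sqrt{4+\eta^2}+o(\chi)$.

If $[\lambda D,O]=\Omega O$, the resolvent identity gives
$$
\|(\mathcal L+i\eta)^{-1}O\|_2\le\frac{C_\eta\|O\|_2}{1+|\Omega|},
$$
and likewise for $\mathcal L_j$. Apply this to $J_j$ and then to $(\mathcal L-\mathcal L_j)Z_j=\sum_{i\ne j}[T_i,Z_j]$. We obtain
$$
\|(\mathcal L+i\eta)^{-1}J_j-Z_j\|_2\le\sum_{i\ne j}\ \sum_{m=0,\pm1}\frac{C_\eta}{(1+|\Delta_j|)(1+|\Delta_i+m\Delta_j|)} .
$$
The cross terms $\langle Z_i^\dagger Z_j\rangle$ are bounded by $C_\eta(1+|\Delta_i|)^{-1}(1+|\Delta_j|)^{-1}$.

In the AA model, $\Delta_i$ and $\Delta_j$ have no common zero, so one of the two factors is always $O(g)$. In the random model, average first over a potential in $\Delta_i$ that is absent from $\Delta_j$. By Eq. (1), this gains a factor $O(g^{1/2})$.

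In both models $\mathbb E(1+|\Delta_j|)^{-1}=O(g\ln^2\lambda)$. The mean squared errors and the mean cross terms are therefore $o(\chi)$. Hence Eq. (15) holds at fixed $\eta$, with an extra factor $2/\sqrt{4+\eta^2}$.

**The limit $\eta\to0$.** For $\eta\le\eta_0\le1$,
$$
0\le Q_\eta-Q_{\eta_0}\le\nu^Y([-\sqrt{\eta_0},\sqrt{\eta_0}])+\eta_0Q_{\eta_0}.
$$
It remains to show that $\limsup_{\lambda\to\infty}\nu^Y([-\epsilon,\epsilon])/\chi$ tends to zero with $\epsilon$. For the random model this follows from Lemma 4.

For the AA model, a transition of frequency at most $\epsilon$ requires $\phi=\phi_0+gx$ as in Sec. V B. For large $\lambda$, some block matrix $h(x,0)=xD'+K$ must then have two eigenvalues within $2\epsilon$.

The zeros of $u_P$ are simple, so $D'$ has simple spectrum on each block. The discriminant of $h(x,0)$ is therefore a nonzero polynomial in $x$. Consequently the measure of the relevant $x\in[-x_0,x_0]$ tends to zero with $\epsilon$. Since $d\phi=g\,dx$ and $\chi_{\rm AA}$ is proportional to $g$, this proves Eq. (15). ∎
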